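\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\stabbing}{\textsc{Stabbing}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}

\title{An EPTAS for stabbing rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the problem of stabbing $n$ axis-parallel rectangles with horizontal segments of minimum total length. Eisenbrand et al.\ (2021) found a quasi-polynomial time approximation scheme for it, and Khan et al.\ (2022) a polynomial one with running time $(n/\eps)^{O(1/\eps^3)}$.

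We give an \emph{efficient} polynomial time approximation scheme (EPTAS), with running time $2^{\mathrm{poly}(1/\eps)}n^{O(1)}$. We also obtain the running time $n^{O(\eps^{-1}\log(1/\eps))}$, and $2^{O(\eps^{-2}\log(1/\eps))}n^{O(1)}$ for rectangles of similar width. Unless 3SAT with $m$ clauses can be solved in time $2^{m^{1-\Omega(1)}}$, the powers of $1/\eps$ in the last two bounds are optimal, and the polynomial in the first bound must have degree at least $3$.
\end{abstract}

\section{Introduction}

An instance of \stabbing is a set $\R$ of $n$ axis-parallel rectangles. A horizontal segment \emph{stabs} a rectangle if it meets both of its vertical sides. We look for segments that together stab all of $\R$ and whose total length is as small as possible. This weighted geometric set cover problem is due to Chan et al.~\cite{Chan}, who motivated it by frequency allocation and network design.

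Chan et al.\ proved NP-hardness and gave a constant-factor approximation. Eisenbrand, Gallato, Svensson and Venzin~\cite{EGSV} obtained a $(1+\eps)$-approximation in time $n^{O(\log^3(n)/\eps^2)}$. The fastest scheme we know of is the PTAS of Khan, Subramanian and Wiese~\cite{KSW}, which takes time $(n/\eps)^{O(1/\eps^3)}$. Both schemes guess many segments at once, and each guess involves a choice among about $n$ heights. We show that far fewer heights suffice.

\subsubsection*{Our contribution}

All our algorithms are deterministic $(1+\eps)$-approximations.
\begin{enumerate}[i)]
\item If the ratio between widths is bounded, time $2^{O(\eps^{-2}\log(1/\eps))}n^{O(1)}$ suffices (Theorem~\ref{thm:similar}).
\item For arbitrary instances, time $n^{O(\eps^{-1}\log(1/\eps))}$ suffices (Theorem~\ref{thm:ptas}).
\item Our main result is an EPTAS for arbitrary instances. It runs in time $2^{O(1/\eps^{22})}n^{O(1)}$, where the exponent of $n$ is an absolute constant (Theorem~\ref{thm:eptas}).
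\item Lowering the power of $1/\eps$ in i) or ii), or replacing $22$ by a number below $3$ in iii), would give a $2^{m^{1-\Omega(1)}}$-time algorithm for 3SAT with $m$ clauses (Theorem~\ref{thm:lower}).
\end{enumerate}
Barring such an algorithm, i) and ii) are essentially tight, the singly exponential form of iii) is necessary, and the bound in i) does not extend to general instances. We do not determine the best degree in iii). It lies between $3$ and $22$, and we have not tried to optimize the upper bound.

\subsection*{Related work}

Khan et al.~\cite{KSWW} extended the earlier schemes to certain rectilinear polygons. For several other geometric problems, the schemes obtained by shifting~\cite{HM} cannot be made efficient under standard assumptions; see Marx~\cite{Marx05,Marx07} and the recent framework of C\'aceres, Kisfaludi-Bak and Odak~\cite{CKO}. What helps in \stabbing is that the constraints between heights are monotone. Monotone binary constraints were exploited in a different geometric setting by Agrawal et al.~\cite{Agrawal}.

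Our dynamic program follows Arora's shifted dissection~\cite{Arora} and the horizontal cuts of~\cite{EGSV,KSW}. The new ingredient is Lemma~\ref{lem:round}, which shrinks the domain of a system of monotone constraints. Its proof uses ball growing~\cite{GVY}, iterative reweighting~\cite{Clarkson}, and the classical fact that a set with holes at many scales has small measure. Our lower bounds begin, as in~\cite{Marx10}, by routing a formula through a sparse network. Refutations of the Exponential Time Hypothesis have recently been claimed (see the discussion in~\cite{Bartlmae}). We therefore state the lower bounds as reductions, whose conclusion is much stronger than the failure of that hypothesis.

\subsection*{Notation and preliminaries}

We write $w(\R)$ for the largest width of a rectangle, $|S|$ for the total length of a set $S$ of segments, and $\OPT=\OPT(\R)$ for the optimum. Logarithms are binary. It is enough to reach the ratio $1+O(\eps)$, so in Sections~2--4 we let $k=1/\eps\ge2$ be a power of two. If $n<k$, dynamic programming over subsets of $\R$ is fast enough, so let $n\ge k$. Only the order of the $y$-coordinates matters. We take them from $\{1,\dots,2n\}$ and use segments at integer heights.

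In Sections~3 and~4 we also assume that the $x$-coordinates are integers in $[0,O(n^3)]$ and that all widths are positive. To arrange this, scale so that $w(\R)=kn$ and round the rectangles outward. This adds at most $2n\le 2\eps\,\OPT$ to the optimum. Then close up the vertical strips that contain no rectangle.

\section{An EPTAS for rectangles of similar width}

Suppose that all widths lie in $[\kappa,1]$ for a constant $\kappa>0$. Here no heights need to be guessed. We start from the decomposition of Eisenbrand et al.

\begin{lemma}[{\cite[Corollary 2.1]{EGSV}}]\label{lem:egsv}
In time polynomial in $n$ and $1/\eps$ one can find segments of total length $O(\eps)\OPT$, and a partition of the rectangles they do not stab into sets $\R_i$, such that $\OPT(\R_i)=O(w(\R)/\eps^2)$ and $\sum_i\OPT(\R_i)\le\OPT$.
\end{lemma}

\begin{theorem}\label{thm:similar}
If the ratio between widths is bounded by a constant, a $(1+\eps)$-approximation can be computed in time $2^{O(\eps^{-2}\log(1/\eps))}n^{O(1)}$.
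\end{theorem}

\begin{proof}
Round the $x$-coordinates outward to multiples of $\eps\kappa$. Every useful segment has length at least $\kappa$, so this loses a factor $1+2\eps$. Apply Lemma~\ref{lem:egsv} and solve each $\R_i$ exactly by branching.

Take an unstabbed rectangle whose top side is lowest, say at height $t$. Raising a segment from below $t$ to $t$ loses no unstabbed rectangle. So some optimal completion stabs the chosen rectangle at height $t$. That segment has length $O(1/\eps^2)$, which leaves $O(1/\eps^6)$ choices for its endpoints. An optimal solution of $\R_i$ has $O(1/\eps^2)$ segments, so the search can stop at that depth.
\end{proof}

\section{A faster PTAS for \stabbing}

In this section we give a dynamic program that remembers only $O(k\log k)$ segments at a time. We state it for a more general problem, which is needed in the next section.

A \emph{penalty instance} has a width $M$, heights $0,\dots,h$, and a family $\J$ of intervals of positive length with endpoints in $\{0,\dots,M\}$. Each $J\in\J$ comes with a table of values $F_J(a,b)\in[0,\infty]$ such that $F_J(a,b)=0$ for $b\le a+1$ and
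\[
F_J(a,b)+F_J(b,c)\le F_J(a,c)\qquad(a<b<c).
\]
We call this property \emph{superadditivity}. It implies that $F_J$ is nonincreasing in its first argument and nondecreasing in its second.

A \emph{window} is an open interval $(a,b)$ of heights. Let $S$ be a set of segments of positive length with integer coordinates and heights in $(a,b)$. The heights of the segments that contain $J$ cut the window into \emph{$J$-gaps}. The penalty of $J$ is the sum of $F_J$ over its gaps. We write $\pen(S)$ for the sum of all penalties and call $|S|+\pen(S)$ the \emph{cost} of $S$. We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $a=y_0,y_1,\dots,y_r=b$ be any sequence, not necessarily increasing, whose terms are $a$, $b$, or heights of segments containing $J$. Then the penalty of $J$ is at most $\sum_iF_J(y_{i-1},y_i)$.
\end{itemize}
Indeed, every $J$-gap lies within an upward step of the sequence, and $F_J$ is superadditive.

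\begin{lemma}\label{lem:dp}
Given a penalty instance, a window and a set $Y$ of heights containing its ends, one can compute in time $(2M|Y|)^{O(k\log k)}$ a set of segments whose cost is at most $(1+26\eps)|S|+\pen(S)$ for every $S$ with heights in $Y$.
\end{lemma}

\begin{proof}
Let $r\geq1$ be minimal with $2^{r-1}\ge M$. We try all shifts $z\in\{0,\dots,2^{r-1}-1\}$. The root \emph{block} consists of the integers $-z,\dots,2^r-1-z$. Repeated halving gives blocks of level $i$ with $2^i$ points, and we identify a block with its convex hull. The \emph{middle edge} of a block is the unit interval between its two halves. An interval \emph{belongs} to the smallest block containing it, and it contains the middle edge of that block. For random $z$, a fixed unit interval is a middle edge of level $i$ with probability at most $2^{1-i}$.

\smallskip\noindent\emph{Intervals that belong to one block.}
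Let $X$ have level $i$ and middle edge $[c,c+1]$. Its \emph{centered} intervals are $C_j=[c+1-2^j,c+2^j]$ for $0\le j<i$. Given a set $L$ of segments, we want to add centered segments so as to minimize their length plus the penalties of the intervals belonging to $X$. Let $p_j(a,b)$ be the penalty under $L$, in the window $(a,b)$, of those intervals for which $C_j$ is the smallest centered interval containing them. The optimum is $G_{i-1}(a,b)$, where $G_{-1}=0$ and
\[
G_j(a,b)=\min\Big\{G_{j-1}(a,b)+p_j(a,b),\ \min_{y\in Y\cap(a,b)}\big(G_j(a,y)+|C_j|+G_j(y,b)\big)\Big\}.
\]
This is a variant of the laminar dynamic program of~\cite{EGSV}.

\smallskip\noindent\emph{The dynamic program.}
Put $m=k\log k$. A state consists of a block $X$, a window with ends in $Y$, and a set $L$ of at most $2m$ segments that are already paid for. Its task is to handle all $J\subseteq X$ in this window. If $X$ is a point, the value is $0$. Otherwise we take the best of the following moves.
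\begin{itemize}
\item Split the window at some $y\in Y$ and recurse on both parts. Pay for the segment $X\times\{y\}$, unless a segment of $L$ contains it.
\item Pay for a set $L'$ of at most $m$ new segments. Handle the intervals belonging to $X$ as above, with $L\cup L'$ given. Recurse on the halves of $X$, passing at most $2m$ segments of $L\cup L'$ to each.
\end{itemize}
All segments have heights in $Y$, so the running time is as claimed. By $(*)$, the segments produced cost at most the computed value. Parts outside $[0,M]$ are discarded.

\smallskip\noindent\emph{Analysis.}
Fix $S$ and let $z$ be random. A segment of length $\ell$ is \emph{unlucky} if it belongs to a block of level $i$ with $2^i>k\ell$. This has probability at most $\sum_{2^i>k\ell}2^{1-i}\ell\le4\eps$. Replace each unlucky segment by its two \emph{pieces} in the halves of its block, together with the shortest centered segment containing it. The latter has length below $4\ell$, so the centered segments cost at most $16\eps|S|$ in expectation. Let $S'$ consist of the remaining segments of $S$ and the pieces of positive length.

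For a block $X$ of level $i$, consider the $n_X$ segments of $S'$ that contain its middle edge but not all of $X$. Sort them by height and mark every $m$-th height. Splitting $X$ at its marked heights costs at most $2^in_X/m$.

A segment of $S$ of length $\ell$, or its pieces, contributes at most $4$ to the sum of the $n_X$ on level $i$, since such a block contains an endpoint. It also contributes at most $2^{1-i}\ell$ in expectation. It contributes nothing if $2^i>k\ell$; for a piece, this holds because it covers half of the block it belongs to. Hence the marked splits cost at most $(8+2\log k)|S|/m\le10\eps|S|$ in expectation.

Now follow the dynamic program, letting $L$ be the segments of $S'$ in the current window that meet $X$ without lying in $X$. In each block, first split at the marked heights and at the heights of the segments of $S'$ that contain $X$. A split of the second kind is free, or pays for a segment of $S'$ equal to $X$. Each resulting window has fewer than $m$ segments of $S'$ through the middle edge. Let $L'$ be those that lie in $X$, and use the centered segments introduced above.

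A segment that meets a block without lying in it contains one of the two unit intervals adjacent to the block. Both are middle edges of ancestors, so $|L|\le2m$ throughout. Every segment is paid for at most once. When $J$ is handled, every height at which $S$ contained $J$ is either a split height or the height of an available segment containing $J$. So the penalties add up to at most $\pen(S)$.
\end{proof}

An instance of \stabbing is a penalty instance with $M=O(n^3)$ and $h=2n+1$. Set $F_J(a,b)=\infty$ if some rectangle with $x$-range $J$ lies inside the window $(a,b)$, and $F_J(a,b)=0$ otherwise. Taking all heights for $Y$ gives the following.

\begin{theorem}\label{thm:ptas}
A $(1+\eps)$-approximation for \stabbing can be computed in time $n^{O(\eps^{-1}\log(1/\eps))}$, for $\eps\le1/2$.
\end{theorem}

\section{An EPTAS for \stabbing}

\begin{theorem}\label{thm:eptas}
A $(1+\eps)$-approximation for \stabbing can be computed in time $2^{O(1/\eps^{22})}n^{O(1)}$.
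\end{theorem}

The running time in Lemma~\ref{lem:dp} depends on $n$ only through $M$ and $|Y|$. We reduce $M$ by treating $k$ binary scales at a time and summarizing all narrower rectangles as penalties. Reducing $|Y|$ is harder. Moving one segment can force the next one to move, and such chains can be exponentially long in $k$. We therefore move whole clusters of segments together: we perturb a single height and transport the change along short paths. The constraints that are not on these paths turn out to survive at most levels of precision.

\subsection{Few heights suffice}

Let $T=\{0,\dots,h\}$ with $h\geq1$, and let $\Gamma$ be a set of at most $K$ nondecreasing maps $g\colon T\to T$ with $g(h)=h$. A \emph{system} is an acyclic digraph on at most $N$ vertices, possibly with parallel arcs. Each arc has a label in $\Gamma$ and a nonnegative weight. An assignment $y$ of values in $T$ to the vertices \emph{satisfies} an arc $(p,v)$ with label $g$ if $y(v)\le g(y(p))$. A second assignment $y'$ \emph{respects} a set $P\subseteq T$ if, for all $v$ and all $a\in P$,
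\[
y(v)\le a\ \Rightarrow\ y'(v)\le a\qquad\text{and}\qquad y(v)\ge a\ \Rightarrow\ y'(v)\ge a .
\]

\begin{lemma}\label{lem:round}
Let $K,N,1/\delta\ge2$ be integers and $\{0,h\}\subseteq P_0\subseteq T$. From $\Gamma,N,\delta,P_0$ one can compute a set $Y$ with $P_0\subseteq Y\subseteq T$ and
\[
|Y|\le|P_0|\cdot\log(h+1)\cdot2^{O(\delta^{-4}\log^2N\log^2K)},
\]
in time polynomial in $h$ and this bound, with the following property. For every system and every $y$ satisfying all its arcs, some assignment $y'$ with values in $Y$ respects $P_0$ and violates at most an $11\delta$ fraction of the total weight.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ let $g^\dagger(z)=\min\{x:g(x)\ge z\}$. This map is nondecreasing, and $g(x)\ge z$ holds exactly when $x\ge g^\dagger(z)$. Put $\ell=\lceil\ln(2N)/\ln(1+\delta)\rceil$. Let $W$ be the set of compositions of at most $\ell+1$ maps of the form $g$ or $g^\dagger$, including the identity. Put $A=2+\lceil\delta^{-1}\ln(|W|^2/\delta^2)\rceil$.

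\smallskip\noindent\emph{Step 1: a hierarchy.}
Given positive weights $\mu$ on $T$, we build sets $P_0\subseteq P_1\subseteq\dots\subseteq P_{A/\delta}$. A \emph{range} of level $s$ is a nonempty set $Q=T\cap(\alpha,\alpha')$, where $\alpha,\alpha'$ are consecutive points of $P_s$. Choose quantiles $\alpha=q_0\le q_1\le\dots\le q_{2N}=\alpha'$ in $T$ such that each open interval $(q_i,q_{i+1})$ has weight at most $\mu(Q)/2N$. The intervals $[q_i,q_{i+1}]$ are the \emph{slots} of $Q$. The set $P_{s+1}$ consists of
\begin{itemize}
\item all points $w(x)$, where $w\in W$ and $x$ is a point of $P_s$ or a quantile of level $s$;
\item all $x$ and $x+1$ such that $w(x)<a\le w(x+1)$ for some $w\in W$ and $a\in P_s$.
\end{itemize}
Then $|P_{s+1}|\le(2N+2)|W||P_s|$. As $\log|W|=O(\delta^{-1}\log N\log K)$, the last set has at most $|P_0|\,2^{O(\delta^{-4}\log^2N\log^2K)}$ points. For $0\le j<1/\delta$, \emph{phase} $j$ is the set of levels $I_j=\{jA+2,\dots,(j+1)A-1\}$.

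\smallskip\noindent\emph{Step 2: most points are typical.}
A slot is \emph{good} for a pair $\sigma=(w,w')\in W^2$ if $w(q_i)\le w'(q_{i+1})$. Let $\beta_\sigma(Q)$ be the fraction of slots of $Q$ that are not good, and let $Q_s(z)$ be the range of level $s$ containing $z$. Call $z$ \emph{typical} if the following holds for all $\sigma$ and $j$: if $z$ lies in the interior of a good slot on every level of $I_j$, then
\begin{equation}\label{eq:typ}
\sum_{s\in I_j}\beta_\sigma(Q_s(z))\le\delta|I_j|.
\end{equation}

Fix $\sigma$, $j$ and a range $Q$ of level $s\in I_j$. Let $t$ run over the levels of $I_j$ with $t\ge s$. We claim that
\[
\sum_z\mu(z)\exp\Big(\sum_t\beta_\sigma(Q_t(z))\Big)\le\mu(Q),
\]
where $z$ runs over the points of $Q$ that are interior to a good slot on all these levels. This follows by downward induction on $s$. The interiors of the good slots of $Q$ have weight at most $(1-\beta_\sigma(Q))\mu(Q)$, every range of level $s+1$ lies in the interior of a slot, and $e^\beta(1-\beta)\le1$.

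By Markov's inequality, the points that violate the condition for $\sigma$ and $j$ have weight at most $e^{-\delta(A-2)}\mu(T)\le\delta^2|W|^{-2}\mu(T)$. So the atypical points have weight at most $\delta\mu(T)$ in total.

\smallskip\noindent\emph{Step 3: the set $Y$.}
Start with $\mu\equiv1$ and run $R=\lceil\log(h+1)/\delta\rceil$ rounds. In each round, build the hierarchy, add its last set to $Y$, and double the weights of the atypical points. The final total weight is at most $(h+1)(1+\delta)^R$. Hence each point is atypical in at most $\log(h+1)+2\delta R\le3\delta R$ rounds. This completes the algorithm.

\smallskip\noindent\emph{Step 4: clusters.}
Fix a system of total weight $1$ and an assignment $y$ satisfying it. By averaging, in some round the arcs with an endpoint $v$ for which $y(v)$ is atypical weigh at most $6\delta$. Fix this round.

For an arc $e=(p,v)$ with label $g$, let $\lambda(e)$ be the least $s$ such that $P_s$ meets
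\begin{equation}\label{eq:slack}
[\,y(v),\,g(y(p))\,]\ \cup\ [\,g^\dagger(y(v)),\,y(p)\,],
\end{equation}
and let $\lambda(e)=\infty$ if there is none. Fix a phase $j$ such that the arcs with $jA<\lambda(e)\le(j+1)A$ weigh at most $\delta$. Call $e$ \emph{loose} if $\lambda(e)\le jA$, and \emph{tight} if $\lambda(e)>(j+1)A$.

A loose arc is satisfied by every $y'$ that respects $P_{jA+1}$. To see this, take a point of $P_{jA}$ in \eqref{eq:slack} and its image under $g^\dagger$ or $g$. This gives $a',a\in P_{jA+1}$ with $a'\le y(p)$ and $y(v)\le a\le g(a')$. Then $y'(v)\le a\le g(a')\le g(y'(p))$.

Consider the undirected graph of tight arcs whose endpoints both have typical values. We partition its vertices into \emph{clusters} by ball growing. The volume of a ball is $1/N$ plus the weight of the arcs inside it. Grow a ball until the arcs leaving it weigh at most $\delta$ times its volume, remove it, and repeat. Each increase of the radius multiplies the volume by more than $1+\delta$. So every cluster has a rooted spanning tree of depth at most $\ell$, and the arcs of this graph between clusters weigh at most $2\delta$.

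\smallskip\noindent\emph{Step 5: the new assignment.}
Number the vertices injectively by $\tau(v)\in\{0,\dots,N-1\}$, with $\tau(p)>\tau(v)$ for every arc $(p,v)$. Choose $s\in I_j$ and $\theta\in\{0,\dots,N-1\}$ independently and uniformly. If $v$ forms a cluster on its own, let $y'(v)$ be the least point of $P_s$ that is at least $y(v)$.

Now take a larger cluster, with root $r$. Let $w_r$ be the identity. If $v$ is a child of $p$, put $w_v=g\circ w_p$ when the tree arc is $(p,v)$, and $w_v=g^\dagger\circ w_p$ when it is $(v,p)$, where $g$ is its label. The root lies on a tight arc, so $y(r)\notin P_{(j+1)A}$. Thus $y(r)$ is interior to a slot $[q_i,q_{i+1}]$ of $Q_s(y(r))$. Using the quantiles of this range, define
\[
y'(v)=w_v(q_{\theta+\tau(v)})\in P_{s+1}\subseteq Y.
\]

We claim that every $v$ in the cluster satisfies
\begin{equation}\label{eq:sand}
w_v(q_i)<y(v)<w_v(q_{i+1}).
\end{equation}
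This holds for $r$. Suppose it holds for the parent $p$ of $v$. By monotonicity, $g(y(p))$ or $g^\dagger(y(p))$, according to the direction of the tree arc, lies in $[w_v(q_i),w_v(q_{i+1})]$. Both ends of this interval are in $P_{s+1}$. Since the arc is tight, the closed interval between that point and $y(v)$ avoids $P_{s+1}$. This proves \eqref{eq:sand}.

Next, $y'$ respects $P_{s-1}$, and hence $P_{jA+1}$ and $P_0$. Indeed, $y'(v)$ lies in $[w_v(q_0),w_v(q_{2N})]$, and $y(v)$ lies in its interior. If some $a\in P_{s-1}$ were in the interior too, Step~1 would put two consecutive integers of $[q_0,q_{2N}]$ into $P_s$. This is impossible, because $q_0$ and $q_{2N}$ are consecutive points of $P_s$ and $y(r)$ lies strictly between them.

Finally, let $(p,v)$ be an arc with label $g$ inside the cluster, and put $\sigma=(w_v,\,g\circ w_p)$. This pair does not depend on $s$ or $\theta$. By \eqref{eq:sand},
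\[
w_v(q_i)<y(v)\le g(y(p))\le g(w_p(q_{i+1})).
\]
So $y(r)$ is interior to a good slot on every level of $I_j$, and \eqref{eq:typ} applies to it. If slot number $\theta+\tau(v)$ is good, then
\[
y'(v)\le g\big(w_p(q_{\theta+\tau(v)+1})\big)\le g(y'(p)),
\]
because $\tau(p)>\tau(v)$. This slot is uniform among $N$ of the $2N$ slots. By \eqref{eq:typ}, the arc is violated with probability at most $2\delta$. Altogether, the expected violated weight is at most $6\delta+\delta+2\delta+2\delta$.
\end{proof}

\subsection{Penalty instances of small width}

The \emph{load} of $\J$ is the largest number of its intervals that contain a common unit interval.

\begin{lemma}\label{lem:small}
Consider a penalty instance with $M=2^{k+1}$, $h=2n+1$ and load at most $\rho=16k^3$. Let $1/\eta=O(k\log n)$ be a positive integer. In time $2^{O(k^{22})}n^{O(1)}$ one can compute, for every window, a set of segments whose cost is at most
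\[
(1+2\eta)\big((1+c\eps)|S|+\pen(S)\big)
\]
for every $S$ in that window. Here $c$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\Lambda=M/\eta$ and $\delta=\eps/\rho$. Fix $S$ of finite cost $C$. Let $C(a,b)$ be the cost, in a subwindow $(a,b)$, of the segments of $S$ inside it. This function is superadditive.

\smallskip\noindent\emph{Reduction to cost at most $\Lambda$.}
Cut the window greedily from below, each time going as far up as the condition $C(a,b)\le\Lambda$ allows. Any two consecutive parts together cost more than $\Lambda$, so there are at most $2C/\Lambda$ cuts. Segments of full width at these heights cost at most $2\eta C$. The algorithm can optimize over all such cuts by a shortest path computation. It therefore suffices to reach the cost $(1+c\eps)|S|+\pen(S)$ in a window $(a,b)$ in which $S$ costs at most $\Lambda$. In particular, $S$ then has at most $\Lambda$ segments.

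\smallskip\noindent\emph{The algorithm for one window.}
For each $J$, cut $(a,b)$ greedily into parts on which $F_J\le1$. Two consecutive parts together have $F_J>1$, so $S$ costs at least $1$ on their union. Hence there are at most $2\Lambda$ cuts; if there are more, the algorithm skips this window. Let $P_0$ consist of $a$, $b$ and the cuts for all $J$. On $T=\{a,\dots,b\}$, let $\Gamma$ consist of the maps
\[
g_{J,f}(x)=\max\{x'\in T:F_J(x,x')\le f\}\qquad(J\in\J,\ f\in\{0,\delta,2\delta,\dots,\Lambda\}).
\]
They are nondecreasing and fix $b$. Compute $Y$ by Lemma~\ref{lem:round} with $N=\Lambda+2$, and apply Lemma~\ref{lem:dp}.

Put $\lambda=k+\log\log n$. Since $|\J|\le\rho M$, the logarithms of $N$, $|\Gamma|$ and $|P_0|$ are $O(\lambda)$. So $\log|Y|=O(k^{16}\lambda^4)$, and the time is $2^{O(k^{17}\lambda^4\log k)}n^{O(1)}$. The first factor is $2^{O(k^{22})}$ if $\log\log n\le k$. Otherwise it is $2^{O((\log\log n)^{22})}=O(n)$.

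\smallskip\noindent\emph{Analysis.}
Form a system whose vertices are the segments of $S$ and the two ends of the window. Let $y$ be their heights, and order the vertices by height, breaking ties arbitrarily. For each $J$ contained in some segment, take the path from $a$ to $b$ through the segments containing $J$. Give each of its arcs $(p,v)$ the weight $|J|$ and the label $g_{J,f}$, where $f$ is $F_J(y(p),y(v))$ rounded up to a multiple of $\delta$. Then $y$ satisfies all arcs, and their total weight is at most $2\rho|S|$.

Move the segments to the heights $y'$ given by Lemma~\ref{lem:round}. The ends $a,b$ stay in place, because $y'$ respects $P_0$. For a satisfied arc we have
\[
F_J(y'(p),y'(v))\le F_J(y(p),y(v))+\delta.
\]
For a violated arc, let $p^+$ be the least point of $P_0$ that is at least $y(p)$, and let $v^-$ be the greatest that is at most $y(v)$. Add copies of $J$ at these two heights. As $y'$ respects $P_0$,
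\[
F_J(y'(p),p^+)+F_J(p^+,v^-)+F_J(v^-,y'(v))\le1+F_J(y(p),y(v))+1 .
\]
Segments at height $a$ or $b$ can be dropped. By $(*)$, the cost grows by at most $\delta|J|$ per satisfied arc and $4|J|$ per violated arc. This is at most $45\delta\cdot2\rho|S|=90\eps|S|$ in total. All heights now lie in $Y$, so Lemma~\ref{lem:dp} finishes the proof.
\end{proof}

\subsection{Combining the scales}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Multiply the $x$-coordinates by $2^k$. Let $H=O(\log n)$ be minimal such that they all lie in $[0,2^{kH}]$, and put $\eta=\eps/H$. For an offset $o\in\{0,\dots,k-1\}$ let $u_t=2^{kt+o}$. For a shift $z\in\{0,\dots,u_H-1\}$, the \emph{cells} of level $t$ are the intervals $[z+ju_t,\,z+(j+1)u_t)$. We try all $2^{O(k)}n^{O(1)}$ pairs $(o,z)$.

For a cell $I$ of level $t$, let $\R(I)$ be the rectangles of width at most $u_t$ whose left side lies in $I$. These sets are empty on level $0$ and partition $\R$ on level $H$. Working upward, we compute a superadditive table $F^I$ for each of the $O(nH)$ cells with $\R(I)\neq\emptyset$. The entry $F^I(a,b)$ is the length of a stored set of segments that stabs all rectangles of $\R(I)$ inside the window $(a,b)$. For the other cells, $F^I=0$. The output is the union of the sets stored for the window $(0,2n+1)$ on level $H$.

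\smallskip\noindent\emph{Computing a table.}
Let $I$ have level $t+1$. Measure lengths in units of $u_t$ and translate so that $I=[0,2^k)$. Then $\R(I)$ lies in the strip $[0,M]$ with $M=2^{k+1}$. We build a penalty instance as follows, adding up penalties that fall on the same interval.
\begin{itemize}
\item The rectangles of a child cell $I'=[j,j+1)$ lie within $[j,j+2]$. Give this interval the penalty $F^{I'}$.
\item Every other rectangle of $\R(I)$ is \emph{wide}: its width is in $(2^i,2^{i+1}]$ for some $0\le i<k$. Round its $x$-range outward to multiples of $\max(1,2^i/k)$. Give the resulting interval the penalty $\infty$ on windows containing the rectangle, and $0$ on the others.
\end{itemize}
The intervals for a given $i$ have length at most $2^{i+2}$, so at most $(4k)^2$ of them contain a given unit interval. Counting the intervals $[j,j+2]$ with $i=0$, the load is at most $16k^3$.

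Apply Lemma~\ref{lem:small}. For each window, take its segments together with the sets stored by the children for their gaps. This stabs all rectangles of $\R(I)$ in the window, and its length is at most the computed cost. Finally, let $F^I(a,b)$ be the least length obtained by restricting the solution of some window containing $(a,b)$ to the heights in $(a,b)$. This table is superadditive, since the solution that attains $F^I(a,c)$ can also be restricted to $(a,b)$ and to $(b,c)$.

\smallskip\noindent\emph{Rounding an optimal solution.}
Fix an optimal solution. A segment $s$ of length $\ell$ has \emph{level} $t$ if $u_t<\ell\le u_{t+1}$. It then meets one or two cells $I$ of level $t+1$. For each of them, obtain $s_I$ by extending $s$ by $2u_t+\eps\ell$ on both sides, rounding outward to the grid of level $t$, and clipping to the strip of $I$. If $s$ stabs a rectangle of $\R(I)$, then $s_I$ contains the interval to which that rectangle was assigned.

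For random $z$, the segment meets two cells with probability $\ell/u_{t+1}$. So its copies have expected total length at most
\[
\big((1+2\eps)\ell+6u_t\big)\Big(1+\frac{\ell}{u_{t+1}}\Big)\le\ell\Big(1+2\eps+\frac{6u_t}{\ell}+\frac{8\ell}{u_{t+1}}\Big).
\]
As $o$ varies, $u_t/\ell$ runs through $k$ terms of a geometric sequence with ratio $2$, all at most $1$. The same holds for $\ell/u_{t+1}$. So both have average at most $2\eps$, and for some $(o,z)$ all copies together have length at most $(1+30\eps)\OPT$. Fix this pair.

\smallskip\noindent\emph{The induction.}
Let $Z^I(a,b)$ be the total length of the copies $s_{I'}$ with $I'\subseteq I$ and height in $(a,b)$. Call a window \emph{free} for a cell $I$ of level $t$ if each rectangle of $\R(I)$ inside it is stabbed by an optimal segment of level below $t$. We claim that for free windows
\[
F^I(a,b)\le(1+2\eta)^t(1+c\eps)\,Z^I(a,b).
\]
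This is trivial for $t=0$. Let $I$ have level $t+1$, and let $S$ consist of the copies $s_I$ in a free window. A wide rectangle in the window is stabbed by a segment of level exactly $t$, so $S$ incurs no infinite penalty. Every gap of a child cell is free for that child, since a segment of level $t$ stabbing one of its rectangles there would have split the gap. Thus
\[
\pen(S)\le(1+2\eta)^t(1+c\eps)\sum_{I'}Z^{I'}(a,b),
\]
with the sum over the children. As $Z^I(a,b)=|S|+\sum_{I'}Z^{I'}(a,b)$, Lemma~\ref{lem:small} gives the claim.

On level $H$ every window is free, and $(1+2\eta)^H=1+O(\eps)$. The output therefore has length $(1+O(\eps))\OPT$.
\end{proof}

\section{Lower bounds for \stabbing}

\begin{theorem}\label{thm:lower}
Let $0<\gamma<1$. Suppose that an algorithm computes a $(1+\eps)$-approximation, for every $\eps$,
\begin{enumerate}[(a)]
\item in time $2^{O(1/\eps^{2-\gamma})}n^{O(1/\eps^{1-\gamma})}$ on instances with all widths in $[1,4]$, or
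\item in time $2^{O(1/\eps^{3-\gamma})}n^{O(1/\eps^{1-\gamma})}$ on all instances.
\end{enumerate}
Then 3SAT with $m$ clauses can be decided in time $2^{O(m^{1-\gamma/4})}$.
\end{theorem}

The height of a segment will store a number with many bits. Rectangles can keep this number from increasing, and a second number, running in the opposite direction, keeps it from decreasing. With one scale we can check about $1/\eps$ bits per number. With $1/\eps$ scales we can check about $1/\eps^2$ bits. Put $\alpha=2$ in case (a) and $\alpha=3$ in case (b). In this section $k$ is a parameter of the reduction.

\begin{lemma}\label{lem:csp}
From a 3-CNF formula with $m$ clauses one can compute an integer $k$ with $k^\alpha=m\,\mathrm{polylog}(m)$, an integer $b=O(k^{\alpha-1})$, and a graph with $O(k\log k)$ nodes and edges. Each edge $uu'$ carries two maps $\pi,\pi'$ from $b$-bit numbers to $b$-bit numbers, and the computation takes time $2^{O(k^{\alpha-1})}$. If the formula is satisfiable, there are labels $j_u$ with $\pi(j_u)=\pi'(j_{u'})$ on every edge. Otherwise there are no such labels, even after deleting any $c_1k$ nodes, where $c_1>0$ is a constant.
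\end{lemma}

\begin{proof}
By Dinur's PCP theorem~\cite{Dinur} and degree reduction~\cite{PY}, we can pass in polynomial time to a 3-CNF formula with $m\,\mathrm{polylog}(m)$ clauses in which every variable occurs $O(1)$ times. It is satisfiable if the original is, and otherwise every assignment violates a constant fraction of its clauses. Choose a power of two $k$ such that it has $\Theta(k^\alpha)$ clauses, and put $B=k^{\alpha-1}\ge k$.

Split the variables, and separately the clauses, into $k$ groups of size $O(B)$. Each occurrence of a variable is a \emph{packet}, to be sent from the group of the variable to the group of the clause. Color the packets greedily with $O(B)$ colors so that packets sharing a source or a destination get different colors. The nodes are the pairs $(r,x)$ with $0\le r\le2\log k$ and $x\in\{0,1\}^{\log k}$, joined as two consecutive butterfly networks. A packet travels to the address given by its color modulo $k$ and then to its destination, fixing one bit per step. In each half, a pair of end addresses has $O(B/k)$ packets and a node serves $k$ pairs. So each node sees $O(B)$ packets.

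A label gives truth values to the packets of a node. In the first layer, packets of the same variable must agree. In the last layer, the clauses must be satisfied. Map the $b$-bit numbers onto the valid labels, and let $\pi,\pi'$ read off the packets common to two adjacent nodes. If a consistent labelling exists after deleting $f$ nodes, it yields an assignment that violates $O(fB)$ clauses. The lemma follows.
\end{proof}

\subsection{The construction}

Put $U=2^b-1$. All coordinates are integers. Rectangles of height zero can be avoided by lowering every bottom side by $1/2$.

\smallskip\noindent\emph{Anchors and links.}
An \emph{anchor} is a rectangle $X\times[t,t+U]$. Stabbing it at height $t+y$ gives it the \emph{value} $y$. Anchors occupy disjoint bands of heights, separated by an unused height and stacked in the order in which we create them.

Let $p$ and $v$ be anchors with bases $t_p<t_v$, let $J$ be an interval contained in both $x$-ranges, and let $g\colon\{0,\dots,U\}\to\{-1,\dots,U\}$ be nondecreasing. The \emph{link} from $p$ to $v$ on $J$ consists of the rectangles
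\[
J\times[\,t_p+x+1,\ t_v+g(x)\,],\qquad x=0,\dots,U.
\]
The segments of $p$ and $v$ stab all of them exactly when $y_v\le g(y_p)$. Any segment that covers $J$ between the two bands also stabs all of them. A link is \emph{plain} if $g$ is the identity. It is a \emph{gate} for a set $E$ if $g(x)$ is the largest element of $E\cup\{-1\}$ that is at most $x$.

A \emph{wire} is a sequence of anchors in which consecutive ones are joined by a plain link on the intersection of their $x$-ranges. Each node has two wires, whose values we write as $\hi$ and $U-\lo$. As long as plain links hold, $\hi$ can only fall and $\lo$ can only rise.

\smallskip\noindent\emph{Tests.}
Let two wires currently sit on $[0,4]$ and $[6,10]$, up to translation. A \emph{test} $(E,E')$ adds an anchor to each wire, then a \emph{switch} in a band of its own, and then another anchor to each wire. The two new anchors of the left wire are also joined by a gate for $E$ on $[2,4]$, and those of the right wire by a gate for $E'$ on $[6,8]$. The switch consists of the rectangles
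\[
[2,3]\times\{t\},\qquad[3,7]\times[t,t+1],\qquad[7,8]\times\{t+1\}.
\]
Depending on the height of its middle segment, it covers $[2,7]$ or $[3,8]$. This \emph{disables} exactly one gate. The other gate requires its set to contain a number between the two values of its wire.

To \emph{compare} Boolean functions $\phi,\phi'$ of the two wires, run the tests $(\{\phi=0\},\{\phi'=1\})$ and $(\{\phi=1\},\{\phi'=0\})$. Constant wires with $\phi=\phi'$ can pass both. Conversely, if the tests are passed and each function is constant on the interval swept by its wire, then the two constants are equal.

\smallskip\noindent\emph{Checkers.}
For each edge $uu'$ in turn we run a \emph{checker} on its four wires, in the order $\lo_u,\hi_u,\hi_{u'},\lo_{u'}$. A checker is a complete binary tree of \emph{modules} with $W=2^D$ leaves. A module with $w$ leaves below it has \emph{scale} $w$, and its four \emph{places} are the intervals
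\[
[(24+6r)w,\ (28+6r)w],\qquad r=0,1,2,3.
\]
Every wire also has its own \emph{home} place, given by the same formula with $w=W$ and $r=4,5,\dots$. Distinct places are disjoint.

A module first moves the four wires, one after another, to its places. They come from the places of its parent, or from their homes if it is the root. It then runs its two children in turn or, if it is a leaf, a list of tests. Finally it moves the wires back. A \emph{move} consists of a new anchor on the old place, a chain of anchors of width $2w$ that advances in steps of $w$ from inside the old place to inside the new one, and an anchor on the new place. Whenever a wire leaves for a child module, we add a \emph{bypass}: a plain link from the anchor where it leaves to the anchor where it returns.

It remains to list the tests. For $Q$ a power of two, write $\Delta_i=\lfloor\hi/Q^i\rfloor-\lfloor\lo/Q^i\rfloor$ for the two wires of a node.
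\begin{enumerate}[(a)]
\item Take $D=0$ and $Q=2$. For both nodes, compare bit $i$ of $\hi$ and $\lo$ for $i=b-1,\dots,0$. Then compare $\pi(\hi_u)$ and $\pi'(\hi_{u'})$ bit by bit. Then repeat the first comparisons for $i=0,\dots,b-1$. All widths lie in $[1,4]$.
\item Take $Q=2^k$ and $d=\lceil b/k\rceil=O(k)$. Fix a binary code for $b$-bit numbers of length $L=O(b)$, a power of two, and constant relative distance $c_2>0$~\cite{Justesen}. Choose $D=O(k)$ with $W\ge10QdL$, and group the leaves into \emph{periods} of $L$ consecutive leaves. The $t$-th leaf of a period compares the $t$-th code bits of $\lfloor\hi/Q^i\rfloor$ and $\lfloor\lo/Q^i\rfloor$, for both nodes and all $0\le i<d$. It also compares the $t$-th code bits of $\pi(\hi_u)$ and $\pi'(\hi_{u'})$.
\end{enumerate}

Let $Z$ be the total width of all anchors and switch rectangles. In one checker, the moves of the root contribute $O(Wk\log k)$, the moves on each other level $O(W)$, and the tests $O(Wk)$. Hence $Z=O(Wk^2\log^2k)$. The instance has $n=2^{O(k^{\alpha-1})}$ rectangles and can be built in time $2^{O(k^{\alpha-1})}$.

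\subsection{Analysis}

If the formula is satisfiable, set $\hi=\lo=j_u$ along the wires of each node $u$. All plain links hold. In each test at least one gate holds, and the switch disables the other. So $\OPT\le Z$.

Conversely, take a solution of length at most $(1+\eps)Z$. We may assume that its coordinates are integers, and we view it as a set of horizontal unit segments. For each anchor and each switch rectangle, choose one height at which it is stabbed, and call the units inside it at that height \emph{intended}. These $Z$ units are distinct, so there are at most $\eps Z$ \emph{extra} units. The choices determine the values and the disabled gates. A link that is not disabled \emph{fails} if its inequality is false. The links of a module are those of its moves and those on its own places.

\begin{lemma}\label{lem:fail}
If a link of a module of scale $w$ fails, then at some height within that module there are at least $w/2$ extra units. If a link on a home place fails, that place contains at least $W/2$ extra units.
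\end{lemma}

\begin{proof}
We first check that intended units do not cover the interval $J$ of the link between its two bands. Nothing lies between the bands of a link in a move. Between the bands of a gate there are only the switch and an anchor of the other wire. Every remaining link occupies a whole place, and no anchor is put on that place between its bands. The chain anchors used in the meantime are narrower than the place, and a switch covers no place.

So if the link fails, one of its rectangles is stabbed at a height where the intended units do not cover $J$. The intended segments that meet $J$ at such heights have endpoints at multiples of $w/2$, as does $J$, because deeper modules stay to the left of the places of scale $w$. Hence at least $w/2$ units there are extra. Home places are treated in the same way with $w=W$.
\end{proof}

Call a checker \emph{damaged} if its heights contain at least $c_2W/8$ extra units; in case (a) take $c_2=1$. Call a node damaged if one of its checkers is, or if one of its home places contains $W/2$ extra units. Checkers occupy disjoint heights, so there are $O(\eps Z/W)$ damaged nodes. We fix $\eps=\Theta(1/(k\log^2k))$ so that this number is at most $c_1k$.

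Call a module \emph{broken} if some height within it has at least $w/2$ extra units, where $w$ is its scale. A leaf is \emph{intact} if neither it nor any ancestor is broken. The maximal broken modules occupy disjoint heights. So in an undamaged checker the root is not broken, and fewer than $c_2W/4$ leaves are not intact. By Lemma~\ref{lem:fail}, all tests in intact leaves are passed. Using the bypasses to skip broken modules, we also see that each wire is nonincreasing from its entry into the checker, through all intact leaves, to its exit. From now on we only consider values at intact leaves. In particular, every $\Delta_i$ is nonincreasing.

\begin{lemma}\label{lem:check}
In an undamaged checker there is a moment at which $\hi=\lo$ for both nodes and $\pi(\hi_u)=\pi'(\hi_{u'})$.
\end{lemma}

\begin{proof}
Since $\hi$ falls and $\lo$ rises, $\Delta_i$ is constant over a stretch only if both of its terms are.

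(a) The single leaf is intact, and $\Delta_b=0$. Suppose that $\Delta_{i+1}\le0$ before bit $i$ is compared. If $\Delta_i>0$ afterwards, then $\Delta_{i+1}=0$ and $\Delta_i=1$ throughout the comparison. The two bits are then constant and different, which is impossible. So $\Delta_0\le0$ after the first part of the list. The same argument, read backwards, shows that $\Delta_0\ge0$ before the last part. Thus $\hi=\lo$ is constant during the middle part, which forces $\pi(\hi_u)=\pi'(\hi_{u'})$.

(b) Call a period \emph{good} if fewer than $c_2L$ of its leaves are not intact. More than half of the periods, so more than $5Qd$, are good. If $\Delta_i$ is constant in a good period, then it is zero there. Otherwise its two terms would have codewords that differ at an intact leaf.

Fix a node and a good period in which $\Delta_0$ is not identically zero. Let $i<d$ be maximal such that $\Delta_i$ is not identically zero in this period. Then $|\Delta_i|<Q$ throughout the period, and $\Delta_i$ drops during it. For each $i$ this can happen in at most $2Q$ periods. The two nodes thus exclude at most $4Qd$ periods. In some good period, therefore, $\hi=\lo$ is constant for both nodes. The codewords of $\pi(\hi_u)$ and $\pi'(\hi_{u'})$ agree at all its intact leaves, so the two numbers are equal.
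\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For an undamaged node, $\hi$ falls and $\lo$ rises from one checker to the next as well. So the common value given by Lemma~\ref{lem:check} is the same in all its checkers. These values satisfy every edge between undamaged nodes, and Lemma~\ref{lem:csp} implies that the formula is satisfiable.

Hence the formula is satisfiable exactly when a $(1+\eps)$-approximate solution has length at most $(1+\eps)Z$. Since $1/\eps=O(k\log^2k)$ and $n=2^{O(k^{\alpha-1})}$, the assumed algorithm decides this in time $2^{k^{\alpha-\gamma}\mathrm{polylog}(k)}=2^{O(m^{1-\gamma/4})}$.
\end{proof}

\end{document}
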